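\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\numberwithin{equation}{section}

\def\bfk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\bbP{\mathbb{P}}
\def\bbA{\mathbb{A}}
\def\bbF{\mathbb{F}}
\def\Bir{\mathsf{Bir}}
\def\PGL{\mathsf{PGL}}
\def\Sym{\mathrm{Sym}}
\def\ord{\mathrm{ord}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\newcommand{\summary}[1]{\begin{center}\begin{minipage}{12cm}\slshape #1\end{minipage}\end{center}\vspace{0.1cm}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.--}\ }

\begin{document}

\title{Algebraic growth of the Cremona groups in higher dimension}
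\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_d(n)$ be the number of irreducible components of the variety of birational transformations of $\bbP^n$ of degree $d$. For $n=2$, Calabri, Cantat, Massarenti, Maucourant and Mella proved that $\ln\ln\sum_{e\leq d}N_e(2)$ has order $\sqrt{\ln d}$. We extend this two-sided estimate to every dimension. The scale changes: for $n\geq 3$,
$$(n-2-o(1))\ln d\leq \ln\ln N_d(n)\leq (n-1+o(1))\ln d$$
as $d$ goes to infinity. The lower bound rests on a rigidity theorem for Cremona transformations that preserve a fibration by planes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The plane}
Let $\bfk$ be an algebraically closed field of characteristic $0$. The birational transformations of $\bbP^n_\bfk$ given by $n+1$ coprime forms of degree $d$ make up a quasi-projective variety $\Bir(\bbP^n)_d$ (see~\cite{BF}). Write $N_d(n)$ for the number of its irreducible components, and $N_{\leq d}(n)=\sum_{e\leq d}N_e(n)$.

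In the plane, the components are indexed by homaloidal types. By counting these, Calabri, Cantat, Massarenti, Maucourant and Mella \cite[Theorem B]{CCMMM} obtained
\begin{equation}\label{eq:plane}
\sqrt{\ln 2}\leq\liminf_{d\to\infty}\frac{\ln\ln N_{\leq d}(2)}{\sqrt{\ln d}}\leq\limsup_{d\to\infty}\frac{\ln\ln N_{\leq d}(2)}{\sqrt{\ln d}}\leq 2\sqrt{\ln 2}.
\end{equation}
The growth of $N_d(n)$ for $n\geq 3$ is left open in \cite[\S 8.5]{CCMMM}.

\subsection{Higher dimension}
For $n\geq 3$ no combinatorial description of the components is available. Their number can nevertheless be estimated from both sides.

\begin{mthm}\label{ThA}
For each $n\geq 3$ there are constants $a_n,b_n>0$ such that, for all sufficiently large $d$,
\begin{align*}
a_n\, d^{\,n-2}&\leq \ln N_d(n)\leq b_n\, d^{\,n-1}\ln d &&\text{if } n\geq 4,\\
d\,\exp\left(-a_3(\ln\ln d)^2\right)&\leq \ln N_d(3)\leq b_3\, d^{\,2}\ln d &&\text{if } n=3.
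\end{align*}
In particular,
$$
n-2\leq \liminf_{d\to\infty}\frac{\ln\ln N_d(n)}{\ln d}\leq \limsup_{d\to\infty}\frac{\ln\ln N_d(n)}{\ln d}\leq n-1,
$$
and the same inequalities hold for $N_{\leq d}(n)$.
\end{mthm}

Thus $\ln\ln N_d(n)$ has order $\ln d$ as soon as $n\geq 3$, and the growth type in \eqref{eq:plane} is special to the plane. From dimension $4$ on, $N_d(n)$ grows faster than any exponential in $d$. We do not determine the exact exponent between $n-2$ and $n-1$; see Section~\ref{sec:questions}.

\subsection{Earlier work}
The counts we know of for $n\geq 3$ concern small degrees. Pan, Ronga and Vust \cite{PRV} proved $N_2(3)=3$, D\'eserti and Han \cite{DH1,DH2} studied components of cubic and quartic transformations of $\bbP^3$, and Grassi and Massarenti \cite{GM} proved $N_2(4)=9$. In the plane, the components were described by Bisi, Calabri and Mella \cite{BCM}, and their degenerations to lower degree by Blanc and Calabri \cite{BC}.

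\subsection{Strategy}
A family of plane Cremona maps over $(\bbP^1)^{n-2}$ gives a Cremona map of $\bbP^n$. In Section~\ref{sec:fibred} we show that, after general changes of coordinates in the fibres, every deformation of this map of the same degree is again such a family. It then remains to find many features of the family that survive deformation.

For $n\geq 4$ we make base points collide along a grid of hyperplanes, and store one bit at each point of the grid. This is reminiscent of the way crossings are used to distinguish embeddings of reducible plane curves (see~\cite{Shirane}). For $n=3$ the base is a line, and we use instead a component of $\Bir(\bbP^2)_e$ with very many boundary divisors. To tell these divisors apart, we adapt the splitting of blocks of equal multiplicities from \cite[\S 5.1]{CCMMM}.

The upper bound combines B\'ezout's inequality with the observation that a Cremona map is determined by its restrictions to $n+2$ hyperplanes.

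\section{Preliminaries}

\summary{We fix the vocabulary and establish two facts on Jonqui\`eres nets in special position.}

\subsection{Conventions}
An open subset of a variety is {\bf big} if its complement has codimension at least $2$. We put $R=\bfk[[t]]$ and $K=\bfk((t))$.

Let $W_e$ be the projective space of triples of ternary forms of degree $e$. Common factors are allowed, and are removed when we speak of the rational map defined by a triple. A {\bf net} is a $3$-dimensional vector space of forms. Since Grassmannians are projective, a net depending rationally on a point of a smooth variety extends to a vector bundle on a big open subset.

\begin{thm}[{\cite[Theorem 1 and Lemma 36]{BCM}; see also \cite[\S 3.2]{BC}}]\label{thm:BCM}
The plane Cremona maps of degree $e\geq 2$ with a given homaloidal type all lie in one irreducible component of $\Bir(\bbP^2)_e$. This component has dimension $2\rho+8$, where $\rho$ is the number of base points of the type.
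\end{thm}

\subsection{Jonqui\`eres nets}
Given points $o,q_1,\dots,q_{2e-2}$ of the plane, let $J$ be the linear system of curves of degree $e$ through the $q_j$ with multiplicity at least $e-1$ at the {\bf vertex}~$o$.

\begin{lem}\label{lem:J}
Let $e\geq 3$. Suppose that $(o,q_1,\dots,q_{2e-2})$ is a general point of $(\bbP^2)^{2e-1}$, or a general point of a prime divisor in it, or a general configuration with $q_2$ infinitely near to $q_1$. Then $J$ is a net and defines a birational map $g$. Moreover:
\begin{enumerate}
\item $o$ is a base point of $g$, and so are all the $q_j$ unless two of them are collinear with $o$;
\item a curve contracted by $g$ either is a line through $o$ containing exactly one proper point among the $q_j$, or has multiplicity at least $e-3$ at $o$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that no two $q_j$ are collinear with $o$. Blow up $o$ and perform elementary transformations at the $q_j$. We get a surface $\bbF_a$ on which $J$ is the complete system of a section class $A$ with $A^2=1$. So $a$ is odd, and the negative section $C$ satisfies $A\cdot C=(1-a)/2\leq 0$.

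The exceptional curve over $o$ has $A$-degree $e-1>0$. Hence $C$ comes from a plane curve of some degree $e'$, with multiplicity $e'-1$ at $o$, passing through $s=e+e'-1-A\cdot C$ of the $q_j$. Such curves depend on $2e'$ parameters, so this imposes at least
$$s-2e'=(e-1-e')-A\cdot C$$
conditions on the configuration. Also, $s\leq 2e-2$ gives $e-1-e'\geq -A\cdot C$. As there is at most one condition, $A\cdot C=0$ and $e'\geq e-2$. Thus $a=1$, and $g$ is birational and contracts only $C$ and the lines $oq_j$.

If $o,q_1,q_2$ are collinear, their line is a fixed component of $J$. The residual system has degree $e-1$ and its points are general. The same argument applies to it, with no condition allowed, and gives $e'\geq e-2$.
\end{proof}

\begin{lem}\label{lem:flip}
Let $X$ be a finite set of distinct points of $\bbP^2$, let $I\subset X$, and put $e=|I|+4$. Complete $I$ by $2e-2-|I|$ general points and take a general vertex $o$. Then $J$ defines a birational map that contracts $2e-1$ curves to distinct points: the lines $oq_j$ and a curve $C$ of degree $e-1$. None of them meets $X\setminus I$.

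Consider a non-contracted curve of degree $a$, with multiplicity $\nu_j$ at $q_j$, that avoids $o$ and the added points. Its image has degree $a'=ea-\sum\nu_j$, multiplicity $a-\nu_j$ at the image of $oq_j$, and multiplicity $a'-a$ at the image of $C$.
\end{lem}

\begin{proof}
Choose affine coordinates in which $o$ is the vertical point at infinity. The graph $C$ of a general polynomial of degree $e-1$ through $I$ avoids $X\setminus I$. If we place the added points on $C$, it becomes a section of self-intersection $-1$ after the elementary transformations. This proves the first assertion for these points, hence for general ones, the assertion being open. The formulas are intersection numbers on the blow-up.
\end{proof}

\section{Fibred transformations}\label{sec:fibred}

\summary{We turn a family of plane nets into a Cremona map of $\bbP^n$, and prove that all deformations of this map remain fibred.}

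\subsection{A fibration by planes}
Put $m=n-2$ and $B=(\bbP^1)^m$. For a line bundle $\cL=\cO(h_1,\dots,h_m)$ on $B$ we write $|\cL|=\sum h_i$, and we abbreviate $\cO(1,\dots,1)$ to $\cO(\one)$.

Fix $m$ general pencils of hyperplanes $x_i=[\ell_i:\ell_i']$ in $\bbP^n$, with base loci $\Lambda_i$. For $b\in B$, let $\Pi_b$ be the intersection of the hyperplanes $x_i=b_i$. Matrices of size $a\times a'$, with $a\leq a'$, drop rank in codimension $a'-a+1$. Applying this at each point, we obtain two facts.
\begin{itemize}
\item For $b$ in a big open set $\Omega\subset B$, the space $\Pi_b$ is a plane and $\lambda_{i,b}=\Pi_b\cap\Lambda_i$ is a line.
\item The map $x=(x_1,\dots,x_m)$ is a smooth morphism on a big open subset of $\bbP^n$, and $(x_j)_{j\neq i}$ is a smooth morphism on a big open subset $\Lambda_i^\circ$ of $\Lambda_i$.
\end{itemize}

The planes $\Pi_b$ form a bundle $P=\bbP(\cE)\subset\Omega\times\bbP^n$, where $\cE\subset\cO^{n+1}$ has rank $3$ and $\det\cE^\vee=\cO(\one)$. The projection $P\to\bbP^n$ is birational, and its image contains a big open set. Its exceptional divisors are the $E_i=\bigcup_b\lambda_{i,b}$.

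Near $\Lambda_i^\circ$, the variety $P$ is the part over $\Omega$ of the blow-up of $\Lambda_i$. The exceptional divisor $\Lambda_i^\circ\times\bbP^1$ of this blow-up maps smoothly to $B$. Its fibre $\gamma_z=\{z\}\times\bbP^1$ maps isomorphically onto a coordinate line of $B$ in direction $i$. In particular, any big open subset of $E_i$ contains $\gamma_z$ for general $z$.

\subsection{Families of nets}\label{par:families}
A {\bf family of nets} of degree $e\geq 2$ consists of two bundles of rank $3$ on a big open subset of $B$: a subbundle $\cM$ of a trivial bundle, and a subbundle $\cN\subset\Sym^e\cM$. Thus $\cN_b$ is a net of curves in the plane $\bbP(\cM_b^\vee)$. We also write $\cN_b$ for the associated polynomial map $\cM_b^\vee\to\cN_b^\vee$. We require $\cN_b$ to be homaloidal and without fixed curve for general $b$, and we impose the following condition, which is automatic when $m=1$.
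\begin{itemize}
\item[$(*)$] In each direction, the coordinate lines containing no point $b$ for which $\cN_b$ defines a dominant map form a subset of codimension at least $2$ in $(\bbP^1)^{m-1}$.
\end{itemize}
The {\bf height} of the family is $H=|\det\cN^\vee|$.

Let $k\geq 0$ be an integer, and choose general homomorphisms
$$
M_1\colon\cE\to\cM^\vee\otimes\cO(\one),\qquad M_2\colon\cN^\vee\to\cE\otimes\det\cN^\vee\otimes\cO(2+k,2,\dots,2).
$$
The bundles $\cE^\vee$, $\cM^\vee$, $\cE\otimes\cO(\one)=\bigwedge^2\cE^\vee$ and $\cN\otimes\det\cN^\vee=\bigwedge^2\cN^\vee$ are globally generated. So the values of $(M_1,M_2)$ at any two distinct points can be prescribed. A dimension count gives the following principle.
\begin{itemize}
\item[(G)] A constructible subset of codimension at least $2$ in the space of triples $(b,M_1(b),M_2(b))$ is avoided for all $b$ in a big open subset of $B$.
\end{itemize}
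Set $F_b=M_2(b)\circ\cN_b\circ M_1(b)$. This triple of forms of degree $e$ defines a rational self-map of $\Pi_b$. As $b$ varies, we get a section $F$ of $\Sym^e\cE^\vee\otimes\cE\otimes\cL$, where
$$\cL=\cO(h_1,\dots,h_m)=\det\cN^\vee\otimes\cO(e+2+k,e+2,\dots,e+2).$$

\begin{lem}\label{lem:F}
The section $F$ defines a Cremona map of $\bbP^n$ with $x\circ F=x$, of degree
$$d=e+(e+2)m+H+k,$$
and of multiplicity $h_i$ along $\Lambda_i$. It has the following properties.
\begin{enumerate}
\item On a big open subset $E_i^\circ$ of $E_i$, the section $F$ does not vanish and defines a quasi-finite morphism to $P$, birational onto its image.
\item $\ell_i\circ F=\ell_iG_i$ and $\ell_i'\circ F=\ell_i'G_i$, with $G_i$ irreducible.
\item Let $U\subset P$ be the image of the open set on which $F\colon\bbP^n\dashrightarrow P$ is a local isomorphism. Then $U$ meets $\gamma_z$ for all $z$ in a big open subset of $\Lambda_i^\circ$.
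\end{enumerate}
\end{lem}

\begin{proof}
We claim that, for $b$ in a big open set, $F_b$ is non-constant on $\lambda_{i,b}$ and its image is not contained in $\lambda_{i,b}$. For any $b$, this holds for general values of $(M_1(b),M_2(b))$. By (G), it suffices to see that for general $b$ it fails only in codimension $2$.

The first property fails only if $M_1(b)$ does not map $\lambda_{i,b}$ onto a line, or maps it onto one of the finitely many contracted lines, or if $M_2(b)$ contracts the resulting curve. The second fails only if $M_2(b)$ kills the equation of $\lambda_{i,b}$, or if $M_1(b)$ is singular with image in a given curve. Each of these conditions has codimension at least $2$, which proves the claim.

For general $b$, the triple $F_b$ is coprime and birational, it has no zero on $\lambda_{i,b}$, and $F_b^*\lambda_{i,b}$ is a general member of a homaloidal net. Together with the claim, this shows that $F$ vanishes on no divisor of $P$, which gives the degree $e+|\cL|$ and the multiplicities. It also gives (1), and shows that $F^*E_i$ is a prime divisor, which is (2).

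For (3), by $(*)$ we may assume that $\gamma_z$ lies over a line on which $\cN_b$ is dominant for general $b$. For such a $b$, and general values of $(M_1(b),M_2(b))$, the point $z\in\Pi_b$ is the image of a point of $\Pi_b\setminus\bigcup\Lambda_j$ at which $F_b$ is non-zero and \'etale. There $F$ is \'etale and birational, hence a local isomorphism. Using two such points $b$, we see that the pairs $(M_1,M_2)$ for which $U$ misses $\gamma_z$ have codimension at least $2$. So for a general pair, the exceptional points $z$ have codimension at least $2$.
\end{proof}

\subsection{Rigidity}

\begin{pro}\label{pro:rigid}
Let $F$ be as above, and let $F_t$ be an $R$-point of $\Bir(\bbP^n)_d$ that reduces to $F$. There are pencils of hyperplanes $x_{i,t}$ and $x'_{i,t}$ over $R$, both reducing to $x_i$, such that
\begin{enumerate}
\item $x'_{i,t}\circ F_t=x_{i,t}$, and the base locus of $x'_{i,t}$ is the image of a geometrically irreducible component of the Jacobian of $F_t$;
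\item $F_t$ has multiplicity at least $h_i$ along the base locus of $x_{i,t}$.
\end{enumerate}
Consequently $F_t$ maps the planes of one fibration to those of the other, by triples $F_{t,b}$ of forms of degree $e$ that reduce to $F_b$.
\end{pro}

\begin{proof}
\step{Step 1. The target}
Fix $i$ and let $D=\{G_i=0\}$. The map $F$ sends $D$ birationally onto $E_i$, so $\bfk(D)=\bfk(\Lambda_i)(x_i)$. Call a point of $D$ {\it good} if $F\colon\bbP^n\dashrightarrow P$ is a local isomorphism there and maps it into $\Lambda_i^\circ\times\bbP^1$. By Lemma~\ref{lem:F}(3), the images of the good points cover a big open subset of $\Lambda_i$.

Near a good point, $F$ is the blow-up of $\Lambda_i$. So $D$ is smooth there and the Jacobian of $F$ is a local equation for it. Hence exactly one irreducible factor $G_t$ of the Jacobian of $F_t$ over $R$ has reduction divisible by $G_i$. The scheme $\cD=\{G_t=0\}$ is regular at the good points, and $t$ is a local equation of $D$ in $\cD$. Let $v$ be the valuation of $K(\cD)$ along $D$.

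Since $F_t$ is birational, it contracts $\cD_K$. So the subfield of $K(\cD)$ generated over $K$ by the ratios of the components of $F_t$ has transcendence degree at most $n-2$. The residue field of $v$ on this subfield then has transcendence degree at most $n-2$ over $\bfk$, and it contains $\bfk(\Lambda_i)$. As $\bfk(\Lambda_i)$ is algebraically closed in $\bfk(D)$, this residue field is $\bfk(\Lambda_i)$.

Let $\ell$ be a linear form over $R$ reducing to $\ell_i$, and suppose that $\ell\circ F_t$ has finite order $s\geq 1$ for $v$. By the previous paragraph, the restriction of $t^{-s}\,\ell\circ F_t$ to $D$ is the pull-back of a rational section of $\cO_{\Lambda_i}(1)$. It is regular at the good points. So this section is regular on a big open subset of $\Lambda_i$, and is the restriction of a linear form $\tilde\ell$. Replacing $\ell$ by $\ell-t^s\tilde\ell$ increases the order.

In the limit we obtain a lift $\ell_{i,t}$ of $\ell_i$ such that $G_t$ divides $\ell_{i,t}\circ F_t$, and likewise a lift $\ell'_{i,t}$ of $\ell'_i$. We have $\deg G_t\geq\deg G_i=d-1$, with equality because $\ell_i$ and $\ell'_i$ are not proportional. The two quotients are thus linear forms reducing to $\ell_i$ and $\ell_i'$, up to a common unit. This proves (1).

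\step{Step 2. The source}
Choose linear coordinates $(u_0,u_1,z)$ over $R$ with $x_{i,t}=[u_0:u_1]$, and write $F_t=\sum_j t^jF^{(j)}$. Let $\ord F^{(j)}$ be the order of vanishing along $u=0$, so that $\ord F^{(0)}=h_i$. If (2) fails, the rational number
$$w=\max_{j\geq 1}\ \frac{h_i-\ord F^{(j)}}{j}$$
is positive. Give weight $1$ to $u_0,u_1$, weight $w$ to $t$, and weight $0$ to $z$. All the terms of $F_t$ have weight at least $h_i$. Let $F^{\rm in}(u,t,z)$ be the sum of the terms of weight $h_i$. It involves $t$, and $F^{\rm in}(u,0,z)$ is the restriction of $F$ to $E_i$.

We first show that $F^{\rm in}$ is not dominant. Otherwise the valuation $v'$ defined by the weights would satisfy $v'(\xi\circ F_t)=w\,\ord_t(\xi)$ for all $\xi\in K(\bbP^n)$. Since $F$ is dominant, we also have $\ord_t(\xi\circ F_t)=\ord_t(\xi)$. As $F_t$ is birational, this would give $v'=w\,\ord_t$, which is false.

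Taking initial terms in (1), we see that $F^{\rm in}(u,t,z)$ lies in $\Pi_b$, where $b_i=[u_0:u_1]$ and $b_j=x_j(z)$ for $j\neq i$. So $F^{\rm in}$ defines a non-dominant rational map $\Psi\colon\bbA^3\times\Lambda_i\dashrightarrow P$, invariant under the weighted action of $\mathbb{G}_m$ on $\bbA^3$. The closure of its image contains the hypersurface $\Sigma=\overline{F(E_i^\circ)}$, hence equals it.

By Lemma~\ref{lem:F}(1) and Zariski's main theorem, $E_i^\circ$ is an open subset of the normalization of $\Sigma$. Lift $\Psi$ to this normalization and compose with the projection $E_i^\circ\to\Lambda_i$, to get a rational map $\zeta$. For general $z$ we have $\gamma_z\subset E_i^\circ$. So $\zeta(\cdot,\cdot,z)$ is regular at every point $(u,0)$ with $u\neq 0$, and takes the value $z$ there.

An affine coordinate of $\zeta(\cdot,\cdot,z)$ is a $\mathbb{G}_m$-invariant rational function on $\bbA^3$. Its polar divisor, if non-empty, contains the origin, and so meets the plane $t=0$ outside the origin. This is impossible. The function is therefore a polynomial of weight $0$, that is, a constant.

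Thus $\zeta=z$. Since $\Psi$ also preserves $x_i$, it does not depend on $t$, and
$$F^{\rm in}(u,t,z)=c(u,t)\,F^{\rm in}(u,0,z)$$
for general $z$, with $c$ a rational function of weight $0$. The components of $F^{\rm in}(u,0,z)$ have no common zero on $\gamma_z$, so $c$ is a polynomial, and $c=1$. This contradicts the fact that $F^{\rm in}$ involves $t$, and proves (2).

\smallskip
By (2), the restriction of $F_t$ to a plane of the fibration is divisible by the $h_i$-th power of the equation of its $i$-th line, for each $i$. The quotient is $F_{t,b}$.
\end{proof}

\subsection{Marked components}\label{par:marked}
Let $Z$ be an irreducible component of $\Bir(\bbP^n)_d$, with geometric generic point $F_Z$. A {\bf marking} of $Z$ is an $m$-tuple of linear subspaces of codimension $2$, each of which is the image of a component of the Jacobian of $F_Z$. The Jacobian has degree $(n+1)(d-1)$, so
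\begin{equation}\label{eq:markings}
\text{$Z$ has at most $((n+1)d)^m$ markings.}
\end{equation}

If $Z$ contains one of the maps $F$ above, choose an $R$-point $F_t$ that reduces to $F$ and whose generic point maps to that of $Z$. Proposition~\ref{pro:rigid} then selects a marking, and we say that this marked component {\bf contains} $F$. The marking determines the pencils on both sides. Hence the family $(F_{t,b})_b$ depends only on the marked component, up to field extension and to changes of coordinates in the factors of $B$ and in the planes.

In our examples, $F_b$ is for general $b$ a general point of an irreducible component $V\subset W_e$ of the closure of $\Bir(\bbP^2)_e$. It then lies on no other component, so $F_{t,b}$ belongs to $V$ as well. In local trivializations, $b\mapsto F_{t,b}$ is a morphism $\phi$ from $B_R$ to $V$ near each point of the special fibre at which $F_b\neq 0$. As $B_R$ is regular, $\phi$ lifts to the normalization $\tilde V$.

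\section{The lower bound for $n\geq 4$}

\summary{We build a component $V$ whose points determine certain base points, even after a degeneration in codimension one. Collisions of these base points along a grid then give exponentially many invariants.}

\subsection{The component $V$}
Put $s=2m+4$, $r=5s$ and $e_1=r/2+1$. Take general points $o,q_1,\dots,q_r$ in a plane, which we call the {\bf middle plane}. Let $g_1$ be the Jonqui\`eres map of degree $e_1$ with vertex $o$ and simple base points $q_j$.

Divide the $q_j$ into $s$ blocks of five, and choose a vertex in each block. Let $\tau_1$ be the cubic Jonqui\`eres map of the first block, $\tau_2$ that of the image of the second block under $\tau_1$, and so on. Put $g_2=\tau_s\circ\dots\circ\tau_1$. This map has degree $3^s$. Its multiplicity $\mu_j$ at $q_j$ is $2\cdot 3^{s-i}$ at the vertex of the $i$-th block, and $3^{s-i}$ at the other points of that block.

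Let $e$ be the degree of $f=g_2\circ g_1^{-1}$. This map has $r+1$ base points. The vertex of $g_1^{-1}$ has multiplicity $(e_1-4)3^s+3$, and the image of the line $oq_j$ has multiplicity $3^s-\mu_j$.

Fix the vertices of four blocks at the standard projective frame, and call $p_0,\dots,p_m$ the vertices of $m+1$ other blocks. Let $\cC$ be the space $(\bbP^2)^{r-3}$ of positions of the unfixed points, blown up along the $m$ transversal diagonals $p_{i-1}=p_i$. It is smooth, and the line $p_{i-1}\wedge p_i$ is a regular function of $c\in\cC$.

On a big open subset of $\cC$, the nets of $g_1$ and $f$ give bundles $\cM$ and $\cN\subset\Sym^e\cM$. Let $\cW$ be the space of triples $(c,M_1,M_2)$, where $M_1\colon\bfk^3\to\cM_c^\vee$ and $M_2\colon\cN_c^\vee\to\bfk^3$ are non-zero linear maps up to scalars. Define
$$\Phi\colon\cW\dashrightarrow W_e,\qquad \Phi(c,M_1,M_2)=M_2\circ\cN_c\circ M_1,$$
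and let $V$ be the closure of its image.

\begin{pro}\label{pro:visible}
The net $\cN_c$ defines a birational map for $c$ in a big open subset of $\cC$. The map $\Phi$ is a quasi-finite morphism on a big open subset $\cW^\circ$ of $\cW$.
\end{pro}

Since $\dim\cW=2(r+1)+8$, Theorem~\ref{thm:BCM} then shows that $V$ is a component of the closure of $\Bir(\bbP^2)_e$. Step~1 below is a special case of the classical fact that the Cremona action on configurations is an isomorphism in codimension one (see~\cite{DO}).

\begin{proof}
Let $c$ be a general point of $\cC$ or of a prime divisor of $\cC$. We keep the names $g_1,g_2$ for the maps defined by the limit nets at $c$. By projective invariance we may forget the frame when discussing general position. Either the $q_j$ are general, or the divisor is a condition on the $q_j$ alone and $o$ is general.

\step{Step 1. The maps $g_1$ and $g_2$ are birational}
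For $g_1$ this is Lemma~\ref{lem:J}. For $g_2$, assume that the $q_j$ are not general, and let $i$ be minimal such that the first $i$ blocks are not general. The later blocks are then general.

The map $G=\tau_{i-1}\circ\dots\circ\tau_1$ is a morphism on the blow-up $Y$ of the earlier blocks, and the $i$-th block is a general point of a prime divisor of $Y^5$. Its image in $(\bbP^2)^5$ is a general point of a prime divisor, unless the condition is that one point lies on a curve contracted by $G$. In that case the five images are general up to a projective transformation. In both cases $\tau_i$ is birational by Lemma~\ref{lem:J}, and it sends the later blocks to general points.

So $g_2$ is birational, and $\cN_c$ defines the birational map $g_2\circ g_1^{-1}$.

\step{Step 2. No curve is contracted by both $g_1$ and $g_2$}
If $o$ is general, it lies on no curve contracted by $g_2$, while it lies on every curve contracted by $g_1$. If the $q_j$ are general, the curves contracted by $g_2$ are $(-1)$-curves on the blow-up of the $q_j$. They are smooth away from the $q_j$, and the lines among them contain two of the $q_j$. We conclude by Lemma~\ref{lem:J}(2), since $e_1\geq 5$.

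\step{Step 3. Finiteness}
It suffices to show that $\Phi$ is generically finite on $\cW$ and on each prime divisor of $\cW$. At a general point of a divisor, either $M_1$ and $M_2$ are invertible, or $c$ is general and one of them is a general map of rank~$2$.

Suppose that $M_1$ is invertible. Put $g=M_1^{-1}g_1$ and $h=M_2g_2$, so that $\Phi$ defines the map $h\circ g^{-1}$. By Step 2, and by generality if $M_2$ has rank $2$, the map $h$ is non-constant on each curve contracted by $g$. All these curves therefore appear as divisors on the minimal resolution of $h\circ g^{-1}$. So $g^{-1}$ is a morphism on this resolution, and its base points are among those of $h\circ g^{-1}$.

A homaloidal net is determined by its degree, base points and multiplicities. Hence $\Phi$ determines $g$, and then $h$, up to finitely many choices and an automorphism of the middle plane. By Lemma~\ref{lem:J}(1), the points $o$ and $q_j$, including a possible infinitely near one, are base points of $g$ or of $h$. The frame removes the automorphism. So $c$, and then $M_1$ and $M_2$, are determined up to finitely many choices.

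Suppose that $M_1$ has rank $2$. The image of the map defined by $\Phi$ is then the image of a general line under $M_2f$. The multiplicities of the base points of $f^{-1}$ are $e_1-1$ and the numbers $e_1a-(3a-1)$, where $a$ runs over the degrees of the curves contracted by $g_2$. They are all at least $2$. So the base points of $(M_2f)^{-1}$ are the singular points of the image curve, and this curve determines $M_2f$ up to finitely many choices and an automorphism of the source. By the previous case, it determines $(c,M_2)$ up to finitely many choices. Finally $M_1=(M_2f)^{-1}\circ\Phi$.
\end{proof}

The points $p_i$ can be read from a general element of $V$. Indeed, its base point of highest multiplicity is the vertex of $g_1^{-1}$, and the others are the simple base points of $g_1^{-1}$. This recovers the middle plane and $g_2$. The vertices of the blocks are then recognized by their multiplicities, and four of them fix the coordinates. So there are rational maps $\pi_i\colon V\dashrightarrow\bbP^2$ with $\pi_i\circ\Phi=p_i$, invariant under changes of coordinates in the source and the target.

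\begin{lem}\label{lem:regular}
The maps $\pi_i$ and $\pi_{i-1}\wedge\pi_i$ are regular on $\tilde V$ at each point of the image of $\cW^\circ$.
\end{lem}

\begin{proof}
Their pull-backs to $\cW^\circ$ are regular. The morphism $\cW^\circ\to\tilde V$ is quasi-finite and dominant between normal varieties. By Zariski's main theorem and going-down, a polar divisor through the image of a point lifts to a polar divisor through this point.
\end{proof}

\subsection{Collisions along a grid}
From now on $m\geq 2$. Use the $x_i$ as affine coordinates on $B$. Fix $\delta\geq 1$ and put
$$u_i=\prod_{a=1}^{\delta}(x_i-a)\quad(1\leq i\leq m),\qquad u_0=u_{m+1}=1.$$
The hyperplanes $x_i=a$ meet in the {\bf grid} $\{1,\dots,\delta\}^m$. Let $\Theta$ be any subset of the grid containing the diagonal points $(a,\dots,a)$.

Let $\theta$ be the polynomial of degree less than $\delta$ in each variable that equals $0$ on $\Theta$ and $1$ on the rest of the grid. Euclidean division gives
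$$\theta(1-\theta)=u_1w_1+\dots+u_mw_m,$$
where each $u_iw_i$ has degree at most $2\delta$ in each variable. Define sections of $\cO(2\delta,\dots,2\delta)^3$ by
$$
\bar p_0=(1,0,0),\qquad \bar p_i=\Big(1-\theta,\ \sum_{j\leq i}u_jw_j,\ 0\Big)\quad (0<i<m),\qquad \bar p_m=(1,\theta,0).
$$
Then put
$$p_i=\alpha\,\bar p_i+u_iu_{i+1}v_i\qquad(0\leq i\leq m),$$
where $\alpha$ is a general constant matrix and the $v_i$ are general vectors of the appropriate multidegree. These sections have the following properties.
\begin{itemize}
\item[(a)] $u_i$ divides $p_{i-1}\wedge p_i$, for $1\leq i\leq m$.
\item[(b)] At a point of $\Theta$, none of the $p_i$ vanishes.
\item[(c)] At any other point of the grid, $p_0\wedge p_m\neq 0$.
\end{itemize}
Taking $o$ and the remaining unfixed $q_j$ to be general constants, we get a rational map $c\colon B\dashrightarrow\cC$.

Away from the hyperplanes of the grid, the $v_i$ allow us to prescribe the values of all the $p_i$ at any two distinct points. At a general point of the hyperplane $x_i=a$ we have $1-\theta\neq 0$, because $(a,\dots,a)\in\Theta$. There $\alpha$ moves the common point $p_{i-1}=p_i$ freely, $v_i$ moves the line $(p_{i-1}\wedge p_i)/u_i$ through it freely, and the other $p_j$ are arbitrary. So $c$ maps this point to a general point of the $i$-th exceptional divisor.

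By a dimension count, the vectors $p_i$ and $(p_{i-1}\wedge p_i)/u_i$ have no zero in codimension one, and $c$ maps a big open subset of $B$ into any preassigned big open subset of $\cC$. Pulling back $\cM$ and $\cN$, we obtain a family of nets on $B$.

This family satisfies $(*)$. For coordinate lines not contained in a hyperplane of the grid, this follows from the freedom at two points. A general line inside such a hyperplane contains a point where $\cN$ is birational, by Proposition~\ref{pro:visible}. The height is $O(\delta)$, since $\det\cN^\vee$ is a fixed combination of hyperplane classes and exceptional divisors on $\cC$.

By Lemma~\ref{lem:F}, there is thus a constant $C_n$ such that, for every $d\geq C_n\delta$ and every $\Theta$, we get a map $F^\Theta\in\Bir(\bbP^n)_d$. For general $b$, the triple $F^\Theta_b$ is a general point of $V$. By (G), the point $(c(b),M_1(b),M_2(b))$ lies in $\cW^\circ$ for $b$ in a big open set.

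\begin{pro}\label{pro:theta}
A marked component containing $F^\Theta$ determines $\Theta$ up to a permutation of $\{1,\dots,\delta\}$ in each coordinate.
\end{pro}

\begin{proof}
Let $\phi$ be as in \S\ref{par:marked}. Represent $\pi_i\circ\phi$ by a vector $p_{i,t}$ of coprime multihomogeneous polynomials over $R$. By Lemma~\ref{lem:regular}, the map $\pi_i\circ\phi$ is regular at the generic point of every divisor of the special fibre. So $p_{i,t}$ does not vanish at these points. Its reduction is therefore coprime, and equals $p_i$ up to a constant.

The same argument applies to $(\pi_{i-1}\wedge\pi_i)\circ\phi$, whose coprime representative reduces to $(p_{i-1}\wedge p_i)/u_i$. Hence the greatest common divisor $u_{i,t}$ of the components of $p_{i-1,t}\wedge p_{i,t}$ reduces to $u_i$. Having the same multidegree as $u_i$, it depends on $x_i$ alone. By Hensel's lemma, each point $b$ of the grid lifts to a unique common zero $b_t$ of the $u_{i,t}$.

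At $b_t$, consecutive vectors $p_{i-1,t}$ and $p_{i,t}$ are linearly dependent. If $b\in\Theta$, none of them vanishes by (b), so $p_{0,t}\wedge p_{m,t}$ vanishes at $b_t$. If $b\notin\Theta$, it does not vanish, by (c). So $\Theta$ is the set of points of the lifted grid at which $p_{0,t}\wedge p_{m,t}=0$. This description depends only on the marked component, except for the numbering of the roots of each $u_{i,t}$.
\end{proof}

Take $\delta=\lfloor d/C_n\rfloor$. Proposition~\ref{pro:theta} and \eqref{eq:markings} give
$$
N_d(n)\geq\frac{2^{\delta^m-\delta}}{(\delta!)^m\,((n+1)d)^m}.
$$
Since $m=n-2\geq 2$, this proves the lower bound of Theorem~\ref{ThA} for $n\geq 4$.

\section{The lower bound for $n=3$}

\summary{The base is now a line, and there is no grid. We produce a component $V$ with a superpolynomial number of boundary divisors, and choose which of them the family meets.}

\subsection{Many patterns of multiplicities}
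Let $L$ be a large integer and $r=2^L$. Consider points $p_0,\dots,p_{r-1}$ with distinct $y$-coordinates on $Q=\bbP^1_y\times\bbP^1_z$. Below, $S$ denotes a non-empty proper subset of $\{0,\dots,r-1\}$.

\begin{lem}\label{lem:patterns}
There exist an integer $\kappa$ and a divisor class $A$, depending only on $L$, with the following properties. Let $Y$ be the blow-up of $Q$ at the $p_j$ and at $\kappa$ further general points. Then $|A|$ defines a birational morphism $g\colon Y\to\bbP^2$ that contracts $r+\kappa+1$ disjoint $(-1)$-curves, and:
\begin{enumerate}
\item $\kappa$ and the bidegree of $A$ on $Q$ are at most $\exp(O(L^2))$;
\item every contracted curve meets a general fibre of $y$;
\item suppose that $p_j$ lies on $\{z=0\}$ exactly when $j\notin S$. Then the singular points of the image of $\{z=0\}$ are the images of the contracted curves. The unordered list $\sigma(S)$ of their multiplicities depends only on $S$, and takes at least $2^{r/2}$ values.
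\end{enumerate}
\end{lem}

\begin{proof}
Project $Q$ to the plane from a general point. Mark the images of the $p_j$ and of the two rulings through the centre. Now apply Lemma~\ref{lem:flip} repeatedly, $X$ being the set of marked points. After each step, mark the images of the points of $X\setminus I$ and of the contracted curves. If $p_j\in I$, the image of the line $op_j$ inherits the name $p_j$. We use $L+2$ steps:
\begin{itemize}
\item in step $0$, the set $I$ is empty;
\item in step $s$, for $1\leq s\leq L$, it consists of the $p_j$ such that the $s$-th binary digit of $j$ is $1$;
\item in step $L+1$, it consists of all the marked points.
\end{itemize}
The composition is $g$. The general points used along the way correspond to general points of $Q$, and the marked points at the end are the images of the contracted curves. Each step has degree $O(rL)$, which gives (1).

A fibre of $y$, or the curve $\{z=0\}$, starts as a line with multiplicities $0$ or $1$ at the marked points. Let $a_s$ be its degree before step $s$. Lemma~\ref{lem:flip} gives $a_1=4$ and $a_{s+1}\geq 4a_s$. After step $s\geq 1$, each multiplicity is either at most $a_s$ or equal to $a_{s+1}-a_s$, so it is at most $a_{s+1}-2$. The last step therefore makes all multiplicities at least $2$. This proves (2) and the first assertion of (3), since the curve is smooth on $Y$.

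It remains to count the lists $\sigma(S)$. The sequence $(a_s)$ takes at most $\exp(O(L^3))$ values as $S$ varies; fix one of them. The multiplicities at the marked points other than the $p_j$ are then fixed.

Let $\epsilon_j$ be $1$ if $j\notin S$, and $0$ otherwise. After step $s$, the multiplicity at $p_j$ has the form $w_j\pm\epsilon_j$, where $w_j$ and the sign do not depend on $S$. Initially $w_j=0$, and step $s$ replaces $w_j$ by $a_s-w_j$ when $p_j\in I$. By induction on $s\leq L$, we have $0\leq w_j\leq a_s$, and $|w_j-w_{j'}|\geq 4$ whenever $j$ and $j'$ differ in one of their first $s$ digits. Indeed, the reflection preserves distances, and for $s\geq 2$ it sends $[0,a_{s-1}]$ into $[3a_{s-1},a_s]$.

So at the end the pairs $\{w_j,w_j\pm1\}$ are disjoint, and $\sigma(S)$ determines $S$ among the subsets with the given sequence $(a_s)$. Hence $\sigma$ takes at least $(2^r-2)\exp(-O(L^3))\geq 2^{r/2}$ values.
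\end{proof}

\subsection{Boundary divisors}
Apply Lemma~\ref{lem:patterns} twice to the same general points $p_j$, with two independent sets of $\kappa$ further points. This gives birational maps $g_1,g_2\colon Q\dashrightarrow\bbP^2$. The degree $e$ of $g_2\circ g_1^{-1}$ is at most $\exp(O(L^2))$, and this map has at most
$$\rho=r+2\kappa+1$$
base points. Let $V\subset W_e$ be the closure of the set of all such maps, composed with arbitrary automorphisms on both sides. It is irreducible. By Theorem~\ref{thm:BCM}, it lies in a component of the closure of $\Bir(\bbP^2)_e$ of dimension at most $2\rho+8$. Let $\partial V$ be the proper closed subset of $V$ formed by the non-dominant triples.

Choose subsets $S_1,\dots,S_\delta$. Over the line $B$, with coordinate $x$, consider two copies of $Q$ with coordinates $(y,z)$ and $(y,z')$, related by
$$z'=u(x)\,z,\qquad u(x)=\prod_{a=1}^\delta(x-a).$$
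Let $p_j$ be the section
$$y=y_j,\qquad z=\zeta_j\prod_{a\,:\,j\in S_a}(x-a)^{-1},$$
where the $y_j$ and $\zeta_j$ are general constants. Define $g_1$ on the first copy and $g_2$ on the second, using the $p_j$ and $\kappa$ general points that are constant in the respective coordinates. The nets of $g_1$ and of $g_2\circ g_1^{-1}$ form a family of nets $(\cM,\cN)$.

Its height is at most $\delta\exp(O(L^2))$. Indeed, the nets of $g_1$ and $g_2$ are solutions of linear systems of size $\exp(O(L^2))$ over $\bfk[x]$. So is the triple $f$, by the equation $(f\circ g_1)\wedge g_2=0$. Cramer's rule gives a rational basis of $\cM$, and a rational basis of $\cN$ in the corresponding coordinates, with polynomial coefficients of degree at most $D=\delta\exp(O(L^2))$. These yield a generically injective map $\cO(-(e+1)D)^3\to\cN$, so $H\leq 3(e+1)D$.

Let $F$ be the map given by Lemma~\ref{lem:F}. For general $b$, the triple $F_b$ is a general point of $V$.

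\begin{pro}\label{pro:boundary}
The variety $V$ is a component of the closure of $\Bir(\bbP^2)_e$. For $1\leq a\leq\delta$, the triple $F_a$ is a general point of a prime divisor $\Delta_a\subset\partial V$ of $V$. Its image is a curve whose singular points have multiplicities $\sigma(S_a)$.
\end{pro}

\begin{proof}
At $x=a$, the point $p_j$ lies on $\{z=\infty\}$ in the first copy exactly when $j\in S_a$. It lies on $\{z'=0\}$ in the second copy exactly when $j\notin S_a$. The other coordinates are general. Lemma~\ref{lem:patterns} applies to both configurations, so $g_1$ and $g_2$ specialize to the maps described there.

The identification of the two copies specializes to $(y,z)\mapsto(y,0)$. The image of $\{z'=0\}$ under $g_2$ is not a line, so $F_a$ defines the map
\begin{equation}\label{eq:limit}
M_2(a)\circ g_2(\,\cdot\,,0)\circ y\circ g_1^{-1}\circ M_1(a).
\end{equation}
This proves the last assertion.

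Let $\Delta_a\subset\partial V$ be the closure of the irreducible set swept out by $F_a$ as all our choices vary. The map \eqref{eq:limit} depends on $2r+4\kappa+16$ free parameters: the $y_j$, one more coordinate for each $p_j$, the $2\kappa$ further points, and the two matrices up to scalars.

By Lemma~\ref{lem:patterns}(2), the base points of \eqref{eq:limit} are all the points blown up by the first morphism $Y\to\bbP^2$. By Lemma~\ref{lem:patterns}(3), the singular points of its image are all the points blown up by the second. Up to finitely many numberings, \eqref{eq:limit} thus determines both configurations modulo automorphisms of the two copies of $Q$, and then the two matrices.

These automorphisms must act in the same way on $y$, and must fix $z=\infty$ and $z'=0$ respectively. They form a group of dimension $3+2+2=7$. Therefore
$$\dim\Delta_a\geq 2r+4\kappa+9=2\rho+7.$$
Since $\Delta_a\neq V$, we get $\dim V=2\rho+8$, and both remaining assertions follow.
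\end{proof}

\subsection{Counting}
Attach to each component of $\partial V$ a {\bf label}: the list of multiplicities of the singular points of the image of its general member. The label of $\Delta_a$ is $\sigma(S_a)$.

Consider a marked component containing $F$. Let $\Xi$ be the set of labels of the components $\Delta$ of $\partial V$ such that, for some $b\in B(\overline K)$, the triple $F_{t,b}$ lies on $\Delta$ and on no other component of $\partial V$. This set depends only on the marked component. Each such $b$ gives a plane in the Jacobian of $F_t$, so $|\Xi|\leq 4d$.

We claim that $\sigma(S_a)\in\Xi$ for every $a$. Since $F_a$ is a general point of $\Delta_a$, the lift of $\phi$ maps the point $(x,t)=(a,0)$ to a smooth point of $\tilde V$, lying on a divisor above $\Delta_a$. The inverse image of this divisor is a curve through $(a,0)$ in the regular surface $B_R$. It does not contain the special fibre, because $F_b$ is dominant for general $b$. So it gives a point $b\in B(\overline K)$ specializing to $a$, with $F_{t,b}\in\Delta_a$. This triple lies on no other component of $\partial V$, because $F_a$ does not. The claim follows.

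Given a large $d$, let $L$ be minimal such that $T=2^{r/2}\geq 8d$. Then $L=O(\ln\ln d)$. Put $\delta=\lfloor d\exp(-CL^2)\rfloor$, where the constant $C$ is large enough to ensure $2e+2+H\leq d$. Fix $T$ subsets with distinct lists $\sigma(S)$.

By Lemma~\ref{lem:F}, each choice of $\delta$ of them gives a map of degree exactly $d$. By the claim, a marked component contains at most $\binom{4d}{\delta}$ of these maps. With \eqref{eq:markings}, we obtain
$$
N_d(3)\geq\frac{1}{4d}\binom{T}{\delta}\binom{4d}{\delta}^{-1}\geq\frac{2^\delta}{4d}.
$$
This proves the lower bound of Theorem~\ref{ThA} for $n=3$.

\section{The upper bound}

\summary{We recover a Cremona map from $O(d^{n-1})$ coefficients by linear algebra. This completes the proof of Theorem~\ref{ThA}.}

We use two known results. First, the inverse of an element of $\Bir(\bbP^n)_d$ has degree at most $d^{n-1}$ (Gabber, see \cite[Theorem 1.5]{BCW}). Second, a closed subset of $\bbA^M$ defined by any number of polynomials of degree at most $D$ has at most $D^M$ irreducible components (B\'ezout's inequality, see~\cite{Heintz}).

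Let $H_0,\dots,H_n$ be the coordinate hyperplanes, and let $H_{n+1}$ be the hyperplane on which the coordinates sum to zero. Let $f\in\Bir(\bbP^n)_d$ have inverse $g=(g_0,\dots,g_n)$, and put $g_{n+1}=g_0+\dots+g_n$. We say that $f$ is {\bf well placed} if each $g_i$ is irreducible and is an equation of the image of $H_i$. For any $f$ and a general $\alpha\in\PGL_{n+1}$, the map $f\circ\alpha$ is well placed. So the well placed maps are dense in $\Bir(\bbP^n)_d$.

Fix the degree $d'\leq d^{n-1}$ of the inverse. Let $\bbA^M$ be the space of tuples $a=(a_0,\dots,a_{n+1})$, where $a_i$ consists of $n+1$ forms of degree $d$ on $H_i$. Thus
$$M=(n+2)(n+1)\binom{d+n-1}{n-1}=O(d^{n-1}).$$
Consider two linear systems. The system $L_1(a)$ has as unknowns $n+1$ forms $g_i$ of degree $d'$, and its equations are
$$g_i\circ a_i=0\quad(0\leq i\leq n),\qquad (g_0+\dots+g_n)\circ a_{n+1}=0.$$
The system $L_2(g)$ has as unknowns $n+1$ forms $f_i$ of degree $d$, and its equations are
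$$y_j\,f_i(g(y))=y_i\,f_j(g(y))\quad(0\leq i,j\leq n).$$

Suppose that $a_i=f|_{H_i}$ for a well placed map $f$ whose inverse $g$ has degree $d'$. A solution of $L_1(a)$ has the form $(c_ig_i)$ with $\sum c_ig_i$ proportional to $\sum g_i$. The $g_i$ being linearly independent, the solutions are the multiples of $g$. The solutions of $L_2(g)$ are the multiples of $f$, because the $f_i$ are coprime.

Let $X\subset\bbA^M$ be the set of $a$ satisfying the following conditions:
\begin{itemize}
\item the solutions of $L_1(a)$ form a line, spanned by $g$;
\item the solutions of $L_2(g)$ form a line, spanned by $f$;
\item the $f_i$ are coprime and $f\circ g\neq 0$.
\end{itemize}
For such an $a$, the map $f\circ g$ is the identity. So $a\mapsto f$ is a morphism from $X$ to $\Bir(\bbP^n)_d$, and its image contains all the well placed maps with inverse of degree $d'$.

Let $s$ be the number of unknowns of $L_1$. Each choice $I$ of $s-1$ of its equations gives a vector of signed minors $g_I(a)$. When $L_1(a)$ has rank $s-1$, all these vectors are solutions and one of them is non-zero. Therefore $X$ is open in the closed set on which $L_1(a)$ and all the $L_2(g_I(a))$ have a non-zero solution.

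This closed set is defined by minors, which are polynomials of degree $d^{O(1)}$ in $a$. So $X$ has at most $d^{O(M)}$ irreducible components. Summing over $d'$, we conclude that
$$N_d(n)\leq d^{n-1}\,d^{O(M)}=\exp\left(O(d^{n-1}\ln d)\right).$$
The assertions of Theorem~\ref{ThA} on $N_{\leq d}(n)$ follow from
$$N_d(n)\leq N_{\leq d}(n)\leq d\max_{e\leq d}N_e(n).$$

\section{Questions}\label{sec:questions}

\subsection{The exact exponent}
Does $\ln\ln N_d(n)/\ln d$ converge to $n-2$? By \eqref{eq:plane}, this is so for $n=2$. Our upper bound charges for all the $O(d^{n-1})$ parameters of a map. In the Jonqui\`eres family, which has that many parameters, they vary in a linear space and create no new component. We expect this to be typical, and $n-2$ to be the true exponent, but we have no proof.

\subsection{Dimension three}
Theorem~\ref{ThA} does not decide whether $N_d(3)$ grows at least exponentially in $d$. Can the factor $\exp(-a_3(\ln\ln d)^2)$ be replaced by a constant?

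\end{document}
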